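\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,xcolor,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\states}{\mathfrak{S}}
\newcommand{\oL}{\overline{L}}
\newcommand{\op}{\overline{\varpi}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ex}{\operatorname{ex}}
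\newcommand{\id}{\operatorname{id}}
\newcommand{\svt}{\operatorname{SVT}}
\newcommand{\rsvt}{\operatorname{RSVT}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\ty}[1]{\mathtt{#1}}

\begin{document}
\title[Littlewood--Richardson rules for Lascoux polynomials]{Colored vertex models and Littlewood--Richardson rules for Lascoux polynomials and atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an integrable colored vertex model whose partition functions are the coefficients that arise when a dominant monomial is commuted past a product of Demazure--Lascoux operators.
One of these coefficients is a Lascoux atom, and for it we recover the formula of Buciumas, Scrimshaw, and Weber.
From the model we obtain cancellation-free rules for the product of a dominant monomial with an arbitrary Lascoux polynomial or atom, and we prove the Lascoux positivity conjectures of Setiabrata and St.~Dizier.
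We also prove Monical's conjectured rule for the product of a Lascoux atom and a symmetric Grothendieck polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a special function is realized as the partition function of a solvable lattice model, the states give a combinatorial formula for it, and the Yang--Baxter equation supplies its recurrences.
Motegi and Sakai~\cite{MS13} found such a model for the symmetric Grothendieck polynomials $\G_\lambda$, which represent Schubert classes in the K-theory of the Grassmannian.
Coloring the paths of a model, as in the work of Borodin and Wheeler~\cite{BW22}, gives access to nonsymmetric refinements.
Demazure atoms were obtained this way in~\cite{BBBG21}.
Buciumas, Scrimshaw, and Weber~\cite{BSW20} then treated the Lascoux polynomials $L_\alpha$ and the Lascoux atoms $\oL_\alpha$, which are $\beta$-deformations of the key polynomials and the Demazure atoms~\cite{Las01,Mon16}.
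Their main theorem expands $L_\alpha$ and $\oL_\alpha$ into monomials.
Further proofs and formulas for this expansion have since appeared~\cite{SY23,Yu23}.

Much less is known about products.
For $\beta=0$, a dominant monomial times a key polynomial is a sum of key polynomials.
This is the character form of the excellent filtration theorem of Polo and Mathieu~\cite{Pol89,Mat89}, and combinatorial rules were given in~\cite{LLM02,Jos03}.
Pun~\cite{Pun16} proved the corresponding positivity for atoms.
Products with a Schur polynomial were computed by Haglund, Luoto, Mason, and van Willigenburg~\cite{HLMW11}, and by Miller~\cite{Mil25} using vertex models.
For general $\beta$, the closest result we know is that of Orelowitz and Yu~\cite{OY23}, who expand a Lascoux polynomial times a stable Grothendieck polynomial into Lascoux polynomials.
Some restriction on the factors is unavoidable: Hodges~\cite{Hod26} recently showed that $L_\alpha L_\gamma$ need not be a positive sum of atoms, even for $\beta=0$, which disproves a conjecture from~\cite{MPS21}.

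Our aim is to extend the theorem of~\cite{BSW20} from monomial expansions to products.
We build a model with a permutation $w$ on its left boundary and a second permutation $v$ on its right boundary.
Its states are indexed by reverse set-valued tableaux $T$ of shape $\mu$, and there is a rotated version for atoms.
We prove the operator identities (Theorem~\ref{thm:operator})
\[
\zz^\mu\varpi_w=\sum_{v}\varpi_v\,Z(\states_{\mu,w,v}),
\qquad\qquad
\zz^\mu\op_w=\sum_{v}\op_v\,Z(\overline{\states}_{\mu,w,v}),
\]
where $\varpi_w$ and $\op_w$ are the Demazure--Lascoux operators and their atom versions.
For $\beta=0$ these are type $A$ forms of the Pieri--Chevalley formula of Pittie and Ram~\cite{PR99}.
The formula of~\cite{BSW20} is the term $v=\id$ of the second identity.
When the identities are applied to $\zz^\lambda$, the tableaux that fail a ballot condition cancel.
What remains is our main result, Theorem~\ref{thm:LR}: positive rules that expand $\zz^\mu L_\alpha$ into Lascoux polynomials and $\zz^\mu\oL_\alpha$ into Lascoux atoms, for every partition $\mu$ and every composition $\alpha$.
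To our knowledge, even the positivity of these expansions is new.

As an application, we prove~\cite[Conj.~1.4, 1.5]{SS24} of Setiabrata and St.~Dizier, together with a version for atoms.
We also obtain a common generalization of the positivity statements of~\cite{SY23} and~\cite{OY23} (Corollary~\ref{cor:cone}).
Finally, we prove Monical's conjectured Littlewood--Richardson rule for $\oL_\gamma\G_\mu$~\cite[Conj.~5.4]{Mon16}, which is recorded as open in~\cite{OY23}.
For this we refine the Bender--Knuth argument that Ikeda and Shimazaki~\cite{IS14} gave for Buch's rule~\cite{Buc02}.

The paper has four further sections.
Section~\ref{sec:background} fixes notation and states the conjectures.
Section~\ref{sec:model} introduces the model and proves the operator identities.
Section~\ref{sec:products} contains the product rules and the proof of the conjectures of~\cite{SS24}.
Section~\ref{sec:skyline} proves Monical's conjecture.

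\section{Background}
\label{sec:background}

Throughout, $n$ is fixed, $[k]=\{1,\dotsc,k\}$, and $\zz=(z_1,\dotsc,z_n)$.
We put
\[
y_i:=1+\beta z_i.
\]
Partitions and (weak) compositions have $n$ nonnegative parts, and $\mu'$ is the conjugate of $\mu$.
We identify a subset $S\subseteq[n]$ with its indicator vector in expressions such as $\zz^S$ and $\lambda+S$.
For nonempty sets, $X<Y$ means $\max X<\min Y$, and similarly for $X\leq Y$.

Permutations are written in one-line notation, so $ws_i$ is $w$ with the entries in positions $i$ and $i+1$ exchanged.
Let $w*s_i$ be the longer of $w$ and $ws_i$, and let $w_0$ be the longest element of $S_n$.
We define $w\lambda$ by $(w\lambda)_{w(i)}=\lambda_i$.
The stabilizer of a partition $\lambda$ is $W_\lambda$, and its \defn{blocks} are the maximal intervals of $[n]$ on which it is constant.
A permutation is \defn{$\lambda$-minimal} (resp.\ \defn{$\lambda$-maximal}) if it increases (resp.\ decreases) on each block.
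Every coset $wW_\lambda$ has exactly one element of each kind.

\subsection{Tableaux combinatorics}

A \defn{set-valued tableau} of shape $\mu$ assigns a nonempty subset of $[n]$ to each box of the Young diagram of $\mu$, so that the sets weakly increase along rows and strictly increase down columns.
Reversing both inequalities gives a \defn{reverse set-valued tableau}.
These form the sets $\svt(\mu)$ and $\rsvt(\mu)$.
The \defn{weight} $\wt(T)$ records the number of boxes containing each letter, and the \defn{excess} is $\ex(T)=|\wt(T)|-|\mu|$.
A \defn{column} of height $k$ is a sequence $C=(B_1<\dots<B_k)$ of nonempty subsets of $[n]$, called its boxes.

A nonempty set $B\subseteq[n]$ is \defn{addable} to a partition $\nu$ if $\nu_i>\nu_{i+1}$ whenever $i+1\in B$.
Equivalently, $\nu+B$ is a partition and no two cells of $(\nu+B)/\nu$ share a row or a column.
A sequence $(B_1,\dotsc,B_N)$ is \defn{$\lambda$-ballot} if each $B_t$ is addable to $\lambda^{t-1}$, where
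\[
\lambda^t:=\lambda+B_1+\dots+B_t.
\]
To apply this to tableaux, we read $T\in\rsvt(\mu)$ by columns from left to right, each from bottom to top.
We read $T\in\svt(\mu)$ by rows from top to bottom, each from right to left.
The second convention gives the condition in Buch's rule~\cite{Buc02}.
A column $C$ fails to be $\lambda$-ballot exactly when it has a \defn{bad index}.
This is an $i$ such that $\lambda_i=\lambda_{i+1}$, the letter $i+1$ occurs in $C$, and the letter $i$ is either absent or in the same box as $i+1$.

We use the description of the left key from~\cite{SY23}.
For sets $X$ and $Y$, let the elements $j\in Y$, in increasing order, each pick the least element of $X$ that is at least $j$ and has not yet been picked.
The picked elements form the set $X\trianglerighteq Y$.
Given $T\in\rsvt(\mu)$, let $T_c$ be the set of maxima of the boxes in its $c$-th column.
The \defn{left key} of $\max(T)$ has $c$-th column $T_1\trianglerighteq(T_2\trianglerighteq(\dotsb\trianglerighteq T_c))$, and we write $K(T)$ for the weight of this key.

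\subsection{Symmetric Grothendieck polynomials and Lascoux polynomials}

Write $f^{s_i}$ for $f$ with $z_i$ and $z_{i+1}$ exchanged.
The \defn{Demazure--Lascoux operators} and their atom versions act on $\mathbb{Q}(\beta,\zz)$ by
\[
\varpi_i(f)=\frac{z_iy_{i+1}f-z_{i+1}y_if^{s_i}}{z_i-z_{i+1}},
\qquad\qquad
\op_i=\varpi_i-1.
\]
Both families satisfy the braid relations, which defines $\varpi_w$ and $\op_w$.
We have $\varpi_i^2=\varpi_i$ and $\varpi_w=\sum_{v\leq w}\op_v$ in Bruhat order~\cite{Las01,Mon16}.
In particular,
\begin{equation}
\label{eq:hecke}
\varpi_w\varpi_i=\varpi_{w*s_i},
\qquad\qquad
\op_w\varpi_i=\begin{cases}\op_w+\op_{ws_i}&\text{if }w(i)<w(i+1),\\0&\text{otherwise.}\end{cases}
\end{equation}
We regard rational functions as multiplication operators.
Thus $\varpi_if$ is a product of operators, while $\varpi_i(f)$ is a function.
The $\varpi_w$ are triangular with respect to the permutations of the variables, so they are linearly independent over $\mathbb{Q}(\beta,\zz)$ acting on the right.
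The same holds for the $\op_w$.
Directly from the definition,
\begin{equation}
\label{eq:commute}
f\varpi_i=\varpi_if^{s_i}+z_iy_{i+1}\frac{f-f^{s_i}}{z_i-z_{i+1}},
\qquad\qquad
f\op_i=\op_if^{s_i}+\op_i(f).
\end{equation}
If $g=g^{s_i}$, then $g$ commutes with $\varpi_i$, we have $\varpi_i(g)=g$, and
\begin{equation}
\label{eq:kill}
\varpi_i(y_iz_{i+1}g)=\varpi_i(z_{i+1}g)+\beta z_iz_{i+1}g=0.
\end{equation}
As special cases,
\begin{equation}
\label{eq:rank_one}
z_i\varpi_i=\varpi_iz_{i+1}+z_i+\beta z_iz_{i+1},
\qquad\qquad
\varpi_iz_{i+1}\varpi_i=-\beta\varpi_iz_iz_{i+1}.
\end{equation}

For a partition $\lambda$, the \defn{Lascoux polynomial} is $L_{w\lambda}=\varpi_w(\zz^\lambda)$.
If $w$ is $\lambda$-minimal, the \defn{Lascoux atom} is $\oL_{w\lambda}=\op_w(\zz^\lambda)$; for all other $w$ we have $\op_w(\zz^\lambda)=0$.
Each family is a $\ZZ[\beta]$-basis of $\ZZ[\beta][\zz]$.
A polynomial is \defn{Lascoux positive} (resp.\ \defn{atom positive}) if its coefficients in the first (resp.\ second) basis lie in $\ZZ_{\geq0}[\beta]$.
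The \defn{symmetric Grothendieck polynomial} is~\cite{Buc02,IS14}
\[
\G_\mu=L_{w_0\mu}=\sum_{T\in\svt(\mu)}\beta^{\ex(T)}\zz^{\wt(T)}.
\]

The marked states of the five-vertex model in~\cite{BSW20} correspond to reverse set-valued tableaux.
In this language (see also~\cite{SY23}), the main theorem there reads as follows.
We will recover it and do not use it.

\begin{theorem}[{\cite{BSW20}}]
\label{thm:BSW}
If $\alpha$ is a rearrangement of the partition $\mu$, then
\[
\oL_\alpha=\sum_{T\in\rsvt(\mu),\ K(T)=\alpha}\beta^{\ex(T)}\zz^{\wt(T)}.
\]
\end{theorem}

For $0\leq k\leq n$, set $N_k:=z_1\dotsm z_k\,y_{k+1}\dotsm y_n$.

\begin{conjecture}[{\cite[Conj.~1.5]{SS24}}]
\label{conj:SS}
The product $N_kL_\alpha$ is Lascoux positive for all $k$ and $\alpha$.
\end{conjecture}

This is stated in~\cite{SS24} with $\beta=-1$ and signs alternating with the degree.
The two forms are equivalent, since everything is homogeneous when $\deg\beta=-1$.

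The second conjecture needs some definitions from~\cite[Sec.~5]{Mon16}.
Let $\gamma$ and $\delta$ be compositions with $\gamma_i\leq\delta_i$ for all $i$.
The \defn{skyline diagram} $\delta/\gamma$ has cells $(i,m)$ for $0\leq m\leq\delta_i$, with row $1$ on top.
The cells with $m\leq\gamma_i$ form the \defn{basement}.
Those in row $i$ carry a value $b_i$, where $b_1>\dots>b_n$ are larger than all other labels.
In a \defn{genomic filling}, every other cell carries a \defn{gene} $f_j$, which belongs to the \defn{family} $f$.
The genes of family $f$ that occur are $f_1,\dotsc,f_{k_f}$, and $(k_1,k_2,\dotsc)$ is the \defn{content}.
The \defn{reading word} lists the non-basement cells by columns from right to left, each from top to bottom.

For rows $i<j$, a \defn{triple} $(B,A;C)$ consists of the cells
\[
\bigl((i,m-1),(i,m);(j,m)\bigr)\ \text{ if }\delta_i\geq\delta_j,
\qquad
\bigl((j,m),(j,m+1);(i,m)\bigr)\ \text{ if }\delta_i<\delta_j.
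\]
It is an \defn{inversion triple} unless the families satisfy $A\leq C\leq B$.
Here a basement cell in row $i$ counts as a gene of its own with family $b_i$.
A genomic filling is \defn{semistandard} if, apart from the basement's repeated values,
\begin{enumerate}
\item[(G1)] no family occurs twice in a column and no gene occurs twice in a row;
\item[(G2)] families weakly decrease along rows;
\item[(G3)] every triple carrying three distinct genes is an inversion triple;
\item[(G4)] the genes of each family appear in weakly decreasing order in the reading word.
\end{enumerate}
Suppose the families are $1,\dotsc,\ell$.
The filling is \defn{reverse lattice} if, for every choice of one cell from each gene and every $f<\ell$, each prefix of the reading word has at least as many chosen cells of family $f+1$ as of family $f$.
If $\mu$ has $\ell$ nonzero parts, let $a^\delta_{\gamma,\mu}$ count the semistandard reverse lattice fillings of $\delta/\gamma$ with content $(\mu_\ell,\dotsc,\mu_1)$.
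In the next statement we have written out the power of $\beta$, which is forced by the degree.

\begin{conjecture}[{\cite[Conj.~5.4]{Mon16}}]
\label{conj:Monical}
We have
$\oL_\gamma\G_\mu=\sum_\delta\beta^{|\delta|-|\gamma|-|\mu|}\,a^\delta_{\gamma,\mu}\,\oL_\delta$.
\end{conjecture}

\section{Colored lattice models and Demazure--Lascoux operators}
\label{sec:model}

We first describe one lattice column, which has a \defn{level} $k\in[n]$ and $n$ rows numbered from the top.
The colors are $1,\dotsc,n$.
A color is \defn{small} if it is at most $k$ and \defn{large} otherwise.
Put $a^-=\{a\}$ and $a^+=\emptyset$ if $a$ is small, and $a^-=\emptyset$ and $a^+=\{a\}$ if $a$ is large.

Each horizontal edge carries one color.
Each vertical edge carries a set of small colors, which travel up, and a set of large colors, which travel down.
The three types of vertices, called \defn{anchor}, \defn{empty}, and \defn{free}, are given in Figure~\ref{fig:weights}.
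The top and bottom edges of the column carry $(\emptyset,\emptyset)$, and the left edges carry $w(1),\dotsc,w(n)$ for some $w\in S_n$.
Colors are conserved, so the right edges also carry a permutation.
The Boltzmann weight of a state is the product of the weights of its vertices.

\begin{figure}[ht]
\[
\begin{tikzpicture}[baseline=0]
\draw (-1,0) node[left]{$a$} -- (1,0) node[right]{$b$};
\draw[line width=0.6mm] (0,-.8) node[below]{$(U,D')$} -- (0,.8) node[above]{$(U',D)$};
\path[fill=white] (0,0) circle (.25);
\node at (0,0) {$z_j$};
\end{tikzpicture}
\qquad\qquad
\begin{array}{ccc}
\toprule
\text{type}&b&\text{weight}\\
\midrule
\ty{A}&\min(U\cup a^-)&z_j\\
\ty{E}&\max(D\cup a^+)&1\\
\ty{F}&\max D&\beta z_j\\
\bottomrule
\end{array}
\]
\caption{The vertices in row $j$. In each case $U'=(U\cup a^-)\setminus\{b\}$ and $D'=(D\cup a^+)\setminus\{b\}$, and the set defining $b$ must be nonempty.}
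\label{fig:weights}
\end{figure}

A column $C$ of height $k$ prescribes a type for each row $j$.
The type is $\ty{A}$ if $j$ is the minimum of a box, $\ty{F}$ if $j$ is any other entry of $C$, and $\ty{E}$ if $j$ does not occur.
If there is a state with these types and left boundary $w$, we denote its right boundary by $w\dn C$.

\begin{lemma}
\label{lem:states}
Let $p_1<\dots<p_k$ be the positions of the small colors in $w$.
The states with left boundary $w$ correspond bijectively to the columns $C=(B_1<\dots<B_k)$ with $\max B_r\leq p_r$ for all $r$.
The state of $C$ has weight $\beta^{\ex(C)}\zz^{\wt(C)}$, and the small colors of $w\dn C$ are in positions $\min B_1,\dotsc,\min B_k$.
\end{lemma}

\begin{proof}
Given the types, the sets of large colors are determined from the top down, and the sets of small colors from the bottom up.
Small colors leave exactly at the anchors, so there must be $k$ anchors.
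Both sets on the edge above row $j$ must then have size
\[
h_j=\#\{\text{anchors above row }j\}-\#\{r\mid p_r<j\}.
\]
The required minima and maxima exist precisely when $h_j\geq0$ for all $j$ and $h_j\geq1$ for every free row $j$.
The first condition says that the $r$-th anchor is in a row at most $p_r$.
The second says that a free row $j$ with exactly $r$ anchors above it has $r\geq1$ and $j\leq p_r$.
\end{proof}

For atoms we rotate the lattice column by $180^\circ$, and we again use $z_j$ in the $j$-th row from the top.
Let $C^*$ be obtained from $C$ by $j\mapsto n+1-j$, and define
\[
v\up C:=\bigl((vw_0)\dn C^*\bigr)w_0.
\]
This is the left boundary of the rotated state of $C$ with right boundary $v$.
By Lemma~\ref{lem:states}, it is defined exactly when $\min B_r\geq p_r$ for all $r$, where now $p_1<\dots<p_k$ are the positions of the small colors in $v$.
The small colors of $v\up C$ are in the positions $\max B_r$.

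Now let $\mu$ be a partition and $m=\mu_1$.
Place lattice columns of levels $\mu'_1,\dotsc,\mu'_m$ side by side, from left to right.
Let $\states_{\mu,w,v}$ be the set of states with left boundary $w$ and right boundary $v$, and define $\overline{\states}_{\mu,w,v}$ in the same way from rotated columns.
The partition function $Z$ is the sum of the weights of the states.
For a sequence $T=(C_1,\dotsc,C_m)$ of columns of these heights, put
\[
w\dn T:=w\dn C_1\dn\dotsb\dn C_m,
\qquad\qquad
v\up T:=v\up C_m\up\dotsb\up C_1,
\]
evaluated from left to right.

If either expression is defined, then $T\in\rsvt(\mu)$ when its columns are drawn with the largest box on top.
Indeed, after $\dn C_c$ the colors in $[\mu'_{c+1}]$ occupy some of the minima of $C_c$.
By Lemma~\ref{lem:states}, the $r$-th largest box of $C_{c+1}$ is then weakly less than the $r$-th largest box of $C_c$.
Similarly, after $\up C_{c+1}$ the positions of the colors in $[\mu'_c]$ include the maxima of $C_{c+1}$, which gives the same inequality.
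Hence
\[
Z(\states_{\mu,w,v})=\sum_{\substack{T\in\rsvt(\mu)\\w\dn T=v}}\beta^{\ex(T)}\zz^{\wt(T)},
\qquad
Z(\overline{\states}_{\mu,w,v})=\sum_{\substack{T\in\rsvt(\mu)\\v\up T=w}}\beta^{\ex(T)}\zz^{\wt(T)}.
\]

\subsection*{Two adjacent rows}

Consider rows $i$ and $i+1$ of an unrotated lattice column.
Fix the types and the left colors of all other rows, and let $p<q$ be the two remaining colors.
These data determine the set $D$ that enters row $i$ from above and the set $U$ that enters row $i+1$ from below.
(If either is undefined, there are no states.)
The sets that leave the two rows depend only on the \emph{unordered} pair of their right colors.
Therefore this pair decides whether the rest of the column can be completed, and it determines all the other right colors.
We refer to this observation as \defn{locality}.

For $a\in\{p,q\}$, put
\[
u_a=\min(U\cup a^-),\quad d_a=\max(D\cup a^+),\quad d=\max D,\quad d'=\max\bigl((D\setminus\{d\})\cup q^+\bigr).
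\]
Let $V$ consist of the two smallest elements of $U\cup p^-\cup q^-$.
Let $X$ consist of the two largest elements of $D\cup p^+\cup q^+$, and $X_a$ of the two largest elements of $D\cup a^+$.
Since $p<q$, we have $u_p=\min(U\cup p^-\cup q^-)$ and $d_q=\max(D\cup p^+\cup q^+)$.
Also $X_q=\{d,d'\}$, where one side is defined exactly when the other is.
Applying Figure~\ref{fig:weights} twice gives Figure~\ref{fig:two_rows}.

\begin{figure}[ht]
\[
\begin{array}{cccc}
\toprule
\text{types}&\text{weight}&\text{left colors }(p,q)&\text{left colors }(q,p)\\
\midrule
\ty{AA}&z_iz_{i+1}&V&V^{>}\\
\midrule
\ty{AE}&z_i&(u_p,d_q)&(u_p,d_q)\\
\ty{AF}&\beta z_iz_{i+1}&(u_p,d_p)&(u_p,d_q)\\
\ty{EA}&z_{i+1}&(d_p,u_q)&(d_q,u_p)\\
\ty{FA}&\beta z_iz_{i+1}&(d,u_q)&(d,u_p)\\
\midrule
\ty{EE}&1&X&X^{>}\\
\ty{EF}&\beta z_{i+1}&X_p^{>}&X_q^{>}\\
\ty{FE}&\beta z_i&(d,d')&(d,d')\\
\ty{FF}&\beta^2z_iz_{i+1}&X_p&(d,d')\\
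\bottomrule
\end{array}
\]
\caption{The right colors of two adjacent rows, with the upper row listed first. The superscript $>$ means decreasing order, and the order of an unadorned set will not matter. A configuration exists exactly when its entry is defined.}
\label{fig:two_rows}
\end{figure}

Let $M$ be the transfer matrix of a lattice column of level $k$, so $M_{w,v}=Z(\states_{(1^k),w,v})$.
The following lemma is our form of the Yang--Baxter equation.

\begin{lemma}
\label{lem:YBE}
Let $Q_w=\sum_v\varpi_vM_{w,v}$.
If $w(i)<w(i+1)$, then $Q_w\varpi_i=Q_{ws_i}$.
\end{lemma}

\begin{proof}
Put $p=w(i)$ and $q=w(i+1)$, and fix the types of the rows other than $i$ and $i+1$.
Their weight $f$ commutes with $\varpi:=\varpi_i$.
For a pair $Y$ of colors, let $[Y]=\varpi_vf$, where $v$ is the right boundary that locality attaches to $Y$, with $Y$ in increasing order.
Let $[Y]=0$ if $Y$ is undefined or the column cannot be completed.
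A row of Figure~\ref{fig:two_rows} then contributes its weight, multiplied on the left by $[Y]$ if its right colors increase and by $[Y]\varpi$ if they decrease.
Let $P$ and $P'$ be the contributions to $Q_w$ and $Q_{ws_i}$ with a given number of anchors in the two rows.
We show that $P\varpi=P'$.

With two anchors, $P\varpi=[V]\varpi z_iz_{i+1}=P'$.

With one anchor, recall that small colors are less than large ones.
Then
\begin{align*}
P&=[u_p,d_q]z_i+\beta[u_p,d_p]z_iz_{i+1}+[u_q,d_p]\varpi z_{i+1}+\beta[u_q,d]\varpi z_iz_{i+1},\\
P'&=[u_p,d_q](z_i+\beta z_iz_{i+1}+\varpi z_{i+1})+\beta[u_p,d]\varpi z_iz_{i+1}.
\end{align*}
By~\eqref{eq:rank_one},
\[
P\varpi-P'=\beta\bigl([u_p,d_p]-[u_q,d_p]+[u_q,d]-[u_p,d]\bigr)\varpi z_iz_{i+1}.
\]
This vanishes, because $d_p=d$ if $p$ is small and $u_p=u_q$ if $p$ is large.

With no anchors, let $\epsilon=1$ if $d>d'$ and $\epsilon=0$ otherwise.
The terms $\ty{EF}$ and $\ty{FF}$ of $P\varpi$ add up to $[X_p](\beta\varpi z_{i+1}\varpi+\beta^2\varpi z_iz_{i+1})$, which is $0$ by~\eqref{eq:rank_one}.
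Hence
\[
P\varpi=[X]\varpi+\beta[X_q]\varpi^\epsilon z_i\varpi
=[X]\varpi+\beta[X_q]\varpi z_{i+1}+\beta[X_q]\varpi^\epsilon(z_i+\beta z_iz_{i+1})=P'.
\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:operator}
For every partition $\mu$ and every $w\in S_n$, we have
\[
\zz^\mu\varpi_w=\sum_{v\in S_n}\varpi_v\,Z(\states_{\mu,w,v}),
\qquad\qquad
\zz^\mu\op_w=\sum_{v\in S_n}\op_v\,Z(\overline{\states}_{\mu,w,v}).
\]
\end{theorem}

\begin{proof}
Since $\zz^\mu=\prod_c\zz^{[\mu'_c]}$, it is enough to treat one lattice column of level $k$.
By Lemma~\ref{lem:states}, the only state with left boundary $\id$ is that of $(\{1\}<\dots<\{k\})$, and in it every color goes straight across.
So $Q_{\id}=\zz^{[k]}$, and Lemma~\ref{lem:YBE} gives $Q_w=\zz^{[k]}\varpi_w$ by induction on the length of $w$.
This is the first identity.

We deduce the second by transposition.
Let $\Pi_i$ and $\overline{\Pi}_i$ be the $0/1$ matrices describing~\eqref{eq:hecke}.
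Thus $(\Pi_i)_{w,v}=1$ when $v=w*s_i$, and $(\overline{\Pi}_i)_{w,v}=1$ when $w$ is the shorter of $v$ and $vs_i$.
Put
\[
R_i=\Pi_i-\frac{z_iy_{i+1}}{z_i-z_{i+1}}I,
\qquad\qquad
\overline{R}_i=\overline{\Pi}_i-\frac{z_iy_{i+1}}{z_i-z_{i+1}}I.
\]
The first identity gives $Q_w\varpi_i=Q_{w*s_i}$ for all $w$.
Using~\eqref{eq:commute} and comparing the coefficients of the $\varpi_v$, we see that this is the relation
\begin{equation}
\label{eq:RLL}
R_iM=M^{s_i}R_i.
\end{equation}
For a matrix $A$, let $A^\dagger_{w,v}$ be $A_{vw_0,ww_0}$ after the substitution $z_j\mapsto z_{n+1-j}$.
This operation reverses products.
The transfer matrix of the rotated column is $\overline{M}=M^\dagger$, and
\[
(M^{s_{n-i}})^\dagger=\overline{M}^{s_i},
\qquad\qquad
R_{n-i}^\dagger=\overline{R}_i^{s_i}.
\]
Apply $\dagger$ to~\eqref{eq:RLL} with index $n-i$, and then exchange $z_i$ and $z_{i+1}$.
The result is $\overline{R}_i\overline{M}=\overline{M}^{s_i}\overline{R}_i$.
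By~\eqref{eq:commute} again, the operators $\overline{Q}_w=\sum_v\op_v\overline{M}_{w,v}$ satisfy $\overline{Q}_w\varpi_i=\overline{Q}_w+\overline{Q}_{ws_i}$ whenever $w(i)<w(i+1)$.
In other words, $\overline{Q}_w\op_i=\overline{Q}_{ws_i}$.

Finally, if $v\up C=\id$, then the maxima of the boxes of $C$ are $1,\dotsc,k$.
This forces $C=(\{1\}<\dots<\{k\})$ and puts the small colors of $v$ in positions $1,\dotsc,k$.
Every color then goes straight across, so $v=\id$.
Hence $\overline{Q}_{\id}=\zz^{[k]}$, and $\overline{Q}_w=\zz^{[k]}\op_w$ by induction.
\end{proof}

We end the section by identifying the term $v=\id$.

\begin{proposition}
\label{prop:key}
For every $T\in\rsvt(\mu)$, the permutation $w=\id\up T$ is defined, and $w^{-1}\mu=K(T)$.
\end{proposition}

\begin{proof}
Let $v_c=\id\up C_m\up\dotsb\up C_c$, with $v_{m+1}=\id$ and $\mu'_{m+1}=0$.
We show by descending induction that $v_c$ is defined and that its colors greater than $\mu'_c$ appear in increasing order.

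Write $C_c=(B_1<\dots<B_k)$ and $e=\mu'_c-\mu'_{c+1}$.
The set $P$ of positions of the colors $[k]$ in $v_{c+1}$ consists of $T_{c+1}$ and the first $e$ positions outside $T_{c+1}$.
We need $P$ to have at least $r$ elements in $[\min B_r]$.
This is clear if $[\min B_r]\subseteq P$.
Otherwise $[\min B_r]$ contains all $e$ extra positions, and it contains at least $r-e$ elements of $T_{c+1}$ because $T$ is a tableau.
So $v_c$ is defined.
In the rotated column, the large colors are picked up from bottom to top in decreasing order.
They are therefore released in the same order, which completes the induction.

In a rotated column the small colors travel down, and each anchor releases the least one available.
Suppose the colors $[k']$, with $k'\leq k$, occupy the positions $Y$ in $v_{c+1}$.
Then they occupy $T_c\trianglerighteq Y$ in $v_c$.
It follows that $w^{-1}([\mu'_c])$ is the $c$-th column of the left key of $\max(T)$, for every $c$.
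\end{proof}

\begin{remark}
\label{rem:BSW}
By the second identity of~\eqref{eq:commute}, the coefficient of $\op_{\id}$ in $\zz^\mu\op_w$ is $\op_{w^{-1}}(\zz^\mu)$.
Thus Theorem~\ref{thm:operator} gives $Z(\overline{\states}_{\mu,w,\id})=\op_{w^{-1}}(\zz^\mu)$.
By Proposition~\ref{prop:key}, this is Theorem~\ref{thm:BSW}.
\end{remark}

\section{Products with Lascoux polynomials and atoms}
\label{sec:products}

Applying Theorem~\ref{thm:operator} to $\zz^\lambda$ produces monomials that are not dominant, and these expand with signs.
We now show that all such terms cancel.

\begin{theorem}
\label{thm:LR}
Let $\lambda$ and $\mu$ be partitions.
\begin{enumerate}
\item[(a)] If $w$ is $\lambda$-maximal, then
\[
\zz^\mu L_{w\lambda}=\sum_T\beta^{\ex(T)}L_{(w\dn T)(\lambda+\wt(T))},
\]
where $T$ runs over the $\lambda$-ballot tableaux in $\rsvt(\mu)$ for which $w\dn T$ is defined.
\item[(b)] If $w$ is $\lambda$-minimal, then
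\[
\zz^\mu\oL_{w\lambda}=\sum_{(T,v)}\beta^{\ex(T)}\oL_{v(\lambda+\wt(T))},
\]
where $T\in\rsvt(\mu)$ is $\lambda$-ballot, $v$ is $(\lambda+\wt(T))$-minimal, and $v\up T=w$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) First let $\mu=(1^k)$.
By Theorem~\ref{thm:operator},
\[
\zz^{[k]}L_{w\lambda}=\sum_C\beta^{\ex(C)}\varpi_{w\dn C}\bigl(\zz^{\lambda+\wt(C)}\bigr).
\]
An index $i$ with $\lambda_i=\lambda_{i+1}$ is bad exactly when rows $i,i+1$ have types $\ty{EA}$, $\ty{AF}$, $\ty{EF}$, or $\ty{FF}$.
Given $C$ that is not ballot, take its largest bad index $i$, and make the exchange $\ty{EA}\leftrightarrow\ty{AF}$ or $\ty{EF}\leftrightarrow\ty{FF}$ in these two rows.
As $w$ is $\lambda$-maximal, their left colors are $(q,p)$.
By Figure~\ref{fig:two_rows}, the exchange preserves the unordered pair of right colors, so by locality it gives another state.
Row $i+1$ is not of type $\ty{E}$ before or after the exchange, so the largest bad index is still $i$.
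We thus have an involution without fixed points.

Let $v$ be the common right boundary of two matched states, with its entries in positions $i,i+1$ sorted increasingly.
Let $g$ be $\zz^\lambda$ times the weight of the other rows, so that $g=g^{s_i}$.
By Figure~\ref{fig:two_rows}, the two states together contribute $1$ or $\beta$ times
\[
\varpi_v\bigl(\varpi_i(z_{i+1}g)+\beta z_iz_{i+1}g\bigr),
\]
which is $0$ by~\eqref{eq:kill}.
This proves (a) for one column.

To iterate, we check that $w\dn C$ is $\nu$-maximal when $C$ is ballot and $\nu=\lambda+\wt(C)$.
Suppose $\nu_i=\nu_{i+1}$.
If $\lambda_i=\lambda_{i+1}$, then the left colors are $(q,p)$ and the types are $\ty{EE}$, $\ty{AA}$, or $\ty{FA}$.
Otherwise the types are $\ty{EA}$ or $\ty{EF}$.
In every case Figure~\ref{fig:two_rows} shows that the right colors decrease.
Multiplying successively by $\zz^{[\mu'_1]},\zz^{[\mu'_2]},\dotsc$ now gives (a).

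(b) For $\mu=(1^k)$, we have
\[
\zz^{[k]}\oL_{w\lambda}=\sum_{v\up C=w}\beta^{\ex(C)}\op_v\bigl(\zz^{\lambda+\wt(C)}\bigr).
\]
To use Figure~\ref{fig:two_rows}, we undo the rotation.
The upper row is then row $i+1$ and carries $z_{i+1}$, and the lower row carries $z_i$.
The left colors are $(v(i+1),v(i))$, and the right colors are $(w(i+1),w(i))$.
The anchors are now the maxima of the boxes of $C$.
So an index $i$ with $\lambda_i=\lambda_{i+1}$ is bad exactly when the types are $\ty{AE}$, $\ty{AF}$, $\ty{FE}$, or $\ty{FF}$.
The first two do not occur, since they give increasing right colors and $w$ is $\lambda$-minimal.

Group the terms whose largest bad index is $i$ by the types of the other rows and by the pair $\{v,vs_i\}$, where $v(i)<v(i+1)$.
Row $i+1$ has type $\ty{F}$ throughout a group, so the indices larger than $i$ are not affected by the remaining choices.
Let $g=g^{s_i}$ be as before.
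The term $(vs_i,\ty{FF})$, if present, vanishes because $\op_i(z_iz_{i+1}g)=0$.
The three terms $(v,\ty{FE})$, $(vs_i,\ty{FE})$, and $(v,\ty{FF})$ all have right colors $(d,d')$, in this order.
By locality, either all of them occur in the sum or none does.
They add up to
\[
\beta\,\op_v\bigl(z_{i+1}g+\op_i(z_{i+1}g)+\beta z_iz_{i+1}g\bigr),
\]
which is $0$ by~\eqref{eq:kill}.
For a ballot column $C$, the vector $\nu=\lambda+\wt(C)$ is a partition.
Then $\op_v(\zz^\nu)$ is $\oL_{v\nu}$ if $v$ is $\nu$-minimal, and it is $0$ otherwise.
This proves (b) for one column.

Iterating gives the stated sum, with the additional requirement that each intermediate permutation be minimal for its partition.
This requirement is automatic.
Indeed, let $C$ be $\lambda$-ballot, let $v$ be $\nu$-minimal, and suppose $\lambda_i=\lambda_{i+1}$.
The types $\ty{EA}$, $\ty{EF}$, and $\ty{FA}$ always give decreasing right colors.
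The types $\ty{EE}$ and $\ty{AA}$ force $\nu_i=\nu_{i+1}$, so the left colors are $(q,p)$, and the right colors again decrease.
Hence $v\up C$ is $\lambda$-minimal.
\end{proof}

If $\lambda_i-\lambda_{i+1}>\mu_1$ for all $i$, then every tableau is $\lambda$-ballot.
By Remark~\ref{rem:BSW}, the terms with $v=\id$ in (b) then list the monomials of $\op_{w^{-1}}(\zz^\mu)$.
So Theorem~\ref{thm:BSW} is also a stable case of Theorem~\ref{thm:LR}.

\begin{example}
Let $n=3$.
For $z_1L_{011}$ we take $\lambda=110$ and $w=321$.
There are seven columns of height $1$, and the four that contain the letter $2$ cancel in pairs.
The boxes $\{1\}$, $\{3\}$, and $\{1,3\}$ give the right boundaries $132$, $321$, and $132$.
Thus
\[
z_1L_{011}=L_{201}+L_{111}+\beta L_{211}.
\]
For $z_1z_2L_{021}$ we take $\lambda=210$ and $w=231$.
The columns have $B_1=\{1\}$, and $B_2$ is $\{2\}$, $\{3\}$, or $\{2,3\}$.
The right boundaries are $213$, $231$, and $213$, so
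\[
z_1z_2L_{021}=L_{230}+L_{131}+\beta L_{231}.
\]
\end{example}

For the next result we use the change of variables $x_i=z_i/y_i$.
In the symmetric setting, substitutions of this kind appear in~\cite{Yel17}.

\begin{theorem}
\label{thm:SS}
Conjecture~\ref{conj:SS} holds.
Moreover, $N_k\oL_\alpha$ is atom positive for all $k$ and $\alpha$.
\end{theorem}

\begin{proof}
Clearing denominators shows that
\[
\varpi_i(f)=\frac{x_if-x_{i+1}f^{s_i}}{x_i-x_{i+1}}.
\]
So $\varpi_i$ is the $\beta=0$ operator in the variables $x_j$, and we may apply the $\beta=0$ case of Theorem~\ref{thm:operator} in those variables.
The columns that survive have singleton boxes, and we identify them with $k$-subsets $S\subseteq[n]$.
We have $N_k=y_1\dotsm y_n\,x_1\dotsm x_k$, and $y_1\dotsm y_n$ commutes with every $\varpi_i$.
Writing $N_S=\zz^S\prod_{j\notin S}y_j$, we obtain
\begin{equation}
\label{eq:N}
N_k\varpi_w=\sum_S\varpi_{w\dn S}\,N_S,
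\qquad\qquad
N_k\op_w=\sum_{v\up S=w}\op_v\,N_S.
\end{equation}
For $k=0$, each sum is understood to have the single term with $S=\emptyset$ and permutation $w$.

Apply these operators to $\zz^\lambda$.
Call $S$ \emph{good} if it meets every block of $\lambda$ in an initial segment.
If $S$ is not good, there is an $i$ with $\lambda_i=\lambda_{i+1}$, $i\notin S$, and $i+1\in S$.
Rows $i,i+1$ then have types $\ty{EA}$, so $w\dn S$ has a descent at $i$.
By~\eqref{eq:kill}, this $S$ contributes $0$ to the first sum.
In the second sum $S=w^{-1}([k])$, which is good when $w$ is $\lambda$-minimal.

Let $S$ be good.
Removing $S$ from the blocks of $\lambda$ leaves some nonempty intervals $[a,b]$.
Let $A$ be the set of their left endpoints, and let $c$ be the product of the corresponding cycles $s_{b-1}\dotsm s_a$.
From $\varpi_j(y_j)=y_jy_{j+1}$ we get $\varpi_{b-1}\dotsm\varpi_a(y_a)=y_a\dotsm y_b$.
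Since $\lambda+S$ is constant on each of the intervals,
\[
N_S\,\zz^\lambda=\varpi_c\Bigl(\zz^{\lambda+S}\prod_{a\in A}y_a\Bigr)=\sum_{R\subseteq A}\beta^{|R|}\varpi_c\bigl(\zz^{\lambda+S+R}\bigr).
\]
Each $S\cup R$ meets every block in an initial segment, so $\lambda+S+R$ is a partition.
By~\eqref{eq:hecke}, $\varpi_v\varpi_c$ is a single operator $\varpi_u$, and $\op_v\varpi_c$ is a sum of operators $\op_u$.
Both claims now follow from~\eqref{eq:N}.
\end{proof}

Setiabrata and St.~Dizier show that Conjecture~\ref{conj:SS} implies~\cite[Conj.~1.4]{SS24}, which concerns arbitrary $\%$-avoiding diagrams.
That conjecture therefore holds as well.
They had proved it for diagrams whose columns are ordered by inclusion, which covers the double Schubert polynomials of vexillary permutations.

\begin{corollary}
\label{cor:cone}
Lascoux positivity and atom positivity are each preserved by the operators $\varpi_i$, and by multiplication by $\zz^\mu$, $\G_\mu$, and $N_k$.
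In particular,
\[
\varpi_{w_1}\zz^{\mu^{(1)}}\varpi_{w_2}\zz^{\mu^{(2)}}\dotsm\varpi_{w_r}\bigl(\zz^{\mu^{(r)}}\bigr)
\]
is Lascoux positive for all permutations $w_j$ and partitions $\mu^{(j)}$.
\end{corollary}

\begin{proof}
For $\varpi_i$, use the left-handed form of~\eqref{eq:hecke}.
For $\zz^\mu$ and $N_k$, use Theorems~\ref{thm:LR} and~\ref{thm:SS}.
Since $\G_\mu$ is symmetric, we have $\G_\mu L_{w\lambda}=\varpi_w(\zz^\lambda L_{w_0\mu})$ and $\G_\mu\oL_{w\lambda}=\op_w(\zz^\lambda L_{w_0\mu})$.
Now apply Theorem~\ref{thm:LR}(a) and~\eqref{eq:hecke}.
\end{proof}

The Lascoux positivity of $\G_\mu L_\alpha$ is due to Orelowitz and Yu~\cite{OY23}.
By the orthodontia formula of~\cite{MSS22}, the Grothendieck polynomial of any permutation has the form displayed in Corollary~\ref{cor:cone}.
So we also recover its Lascoux positivity, which is a theorem of Shimozono and Yu~\cite{SY23}.

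\section{Lascoux atoms and genomic skyline fillings}
\label{sec:skyline}

Corollary~\ref{cor:cone} shows that the coefficients in Conjecture~\ref{conj:Monical} are nonnegative.
To obtain the conjectured rule, we need a second expansion of $\zz^\lambda\G_\mu$, this time by tableaux of shape $\mu$.
Put $N=|\mu|$, and number the boxes of $\mu$ from $1$ to $N$ by rows from top to bottom, each from right to left.
For a partition $\nu$, let $\varpi_{[\nu]}$ be the operator of the longest element of $W_\nu$.

\begin{proposition}
\label{prop:second}
We have
\[
\zz^\lambda\G_\mu=\sum_T\beta^{\ex(T)}\,\varpi_{[\lambda^0]}\varpi_{[\lambda^1]}\dotsm\varpi_{[\lambda^{N-1}]}\bigl(\zz^{\lambda^N}\bigr),
\]
where $T$ runs over the $\lambda$-ballot tableaux in $\svt(\mu)$.
\end{proposition}

\begin{proof}
Let $P$ be a semistandard $\lambda$-ballot filling of the first $t<N$ boxes, and put $\nu=\lambda^t$.
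Let $R$ be the set of remaining boxes, and let $x$ be the first of them.
Let $F_P$ be the generating function of the fillings of $R$ that complete $P$ to an element of $\svt(\mu)$.
We will show that
\begin{equation}
\label{eq:step}
\zz^\nu F_P=\sum_{B\text{ addable to }\nu}\beta^{|B|-1}\varpi_{[\nu]}\bigl(\zz^{\nu+B}F_{PB}\bigr),
\end{equation}
where $PB$ is $P$ with $B$ placed in $x$, and $F_{PB}=0$ if there is no completion.
Iterating from $F_\emptyset=\G_\mu$ then proves the proposition.

Fix $i$ with $\nu_i=\nu_{i+1}$.
We claim that the last box of $P$ does not contain $i$, and that no box of $P$ lying directly above a box of $R$ has maximum $i$.
If the last box contained $i$, then its addability would give $\nu_i>\nu_{i+1}$.
Suppose next that $p\in P$ has maximum $i$ and lies directly above a box of $R$.
Let $p'$ be the rightmost box in the row of $p$ with maximum $i$, and consider the boxes of $P$ read from $p'$ onward.
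Those in the row of $p$ do not contain $i+1$, and those from $p'$ to $p$ all contain $i$.
Any others are in the next row and strictly to the right of $p$.
If one of them contains $i+1$, then the box above it has maximum $i$, so it is one of the boxes from $p'$ to $p$ other than $p$.
Hence more $i$'s than $(i+1)$'s are read from $p'$ onward.
This again gives $\nu_i>\nu_{i+1}$, and the claim is proved.

By the claim, $P$ allows $i$ in a box of $R$ exactly when it allows $i+1$ there.
We can therefore argue on $R$ as in~\cite{IS14}.
Call two completions equivalent if they have the same entries other than $i$ and $i+1$, and the same set $A\subseteq R$ of boxes meeting $\{i,i+1\}$.
If two boxes of $A$ share a column, call them paired; of our two letters, the upper box contains only $i$ and the lower only $i+1$.
In each row the boxes of $A$ are consecutive, and those paired with a box below come first.
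Those paired with a box above come last.
For this last assertion, a box of $A$ to the right of such a box lies below a box $\{i\}$, which is in $R$ by the claim.
So the unpaired boxes of each row form an interval.
The members of the class are obtained by filling these intervals independently with one-row set-valued tableaux in $i$ and $i+1$.

An interval of length $m$ contributes the factor $\varpi_i(z_i^m)$, which is symmetric in $z_i$ and $z_{i+1}$.
Thus $F_P$ is $W_\nu$-invariant, and $\zz^\nu F_P=\varpi_{[\nu]}(\zz^\nu F_P)$.

Now suppose that the set in $x$ is not addable to $\nu$, and let $i$ be the largest index with $\nu_i=\nu_{i+1}$ such that $x$ contains $i+1$.
All members of the equivalence class for $i$ in which $x$ contains $i+1$ have this same largest index.
The box $x$ is unpaired and ends its interval, so it contains $i+1$ unless the interval is filled with $i$'s only.
These members therefore sum to $\op_i(z_i^m)$ times a factor that is symmetric in $z_i$ and $z_{i+1}$.
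Since $\varpi_{[\nu]}\op_i=0$, they contribute nothing, and~\eqref{eq:step} follows.
\end{proof}

It remains to translate this into genomic fillings, following the pattern of~\cite{HLMW11} for $\beta=0$ and of~\cite{PY17} for symmetric polynomials.
A \defn{chain} is a sequence $\gamma^0,\dotsc,\gamma^N$ of compositions in which $\gamma^{t-1}$ is obtained from $\gamma^t$ as follows.
Select a nonempty set of positive values that occur in $\gamma^t$, and decrease the last occurrence of each by $1$.
If the $t$-th box of $\mu$ is $(r,c)$, denote the selected set by $J(r,c)$.
We will impose the conditions
\begin{align}
J(r,c)&>J(r,c+1),\tag{H}\label{eq:H}\\
J(r,c)&\geq J(r+1,c),\tag{V}\label{eq:V}
\end{align}
whenever both boxes are in $\mu$.

\begin{lemma}
\label{lem:chains}
The number $a^\delta_{\gamma,\mu}$ counts the chains from $\gamma$ to $\delta$ that satisfy~\eqref{eq:H} and~\eqref{eq:V}.
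\end{lemma}

\begin{proof}
Rename the gene of family $\ell+1-r$ and index $\mu_r+1-c$ as gene $(r,c)$, and let $J(r,c)$ be the set of columns it occupies.
For a cell of this gene, let $\tau$ be the number of the box $(r,c)$.
For a basement cell in row $i$, let $\tau=i-n$.
Conditions (G1), (G2), and (G4) together say that~\eqref{eq:H} holds, that $\tau$ takes distinct values in each column, and that $\tau$ strictly increases along rows outside the basement.
We assume this from now on.

The cell $C$ of a triple shares a column with one of $A$ and $B$, and so differs from it in family.
If $C$ and the other cell carry distinct genes of the same family, then the one on the left has the smaller $\tau$ by~\eqref{eq:H}.
Hence (G3) says that no triple has $\tau(B)<\tau(C)<\tau(A)$.
We claim that this is equivalent to the following condition, for all $i<j$:
\begin{equation}
\label{eq:star}
\tau(j,m)<\tau(i,m)\quad\Longrightarrow\quad\text{$(j,m+1)$ is a cell and }\tau(j,m+1)\leq\tau(i,m).
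\end{equation}
If $\delta_i<\delta_j$, this is a restatement.
If $\delta_i\geq\delta_j$, both conditions hold when $\tau(i,m)<\tau(j,m)$ for all $m\leq\delta_j$, and we show that both fail otherwise.
The least $m$ with $\tau(j,m)<\tau(i,m)$ is positive, and it gives the forbidden inequalities $\tau(i,m-1)<\tau(j,m)<\tau(i,m)$.
For the greatest such $m$, the cell $(i,m)$ is not in the basement.
So~\eqref{eq:star} would give $\tau(j,m+1)\leq\tau(i,m)<\tau(i,m+1)$, contrary to the choice of $m$.

Let $\gamma^t$ be the shape formed by the cells with $\tau\leq t$.
Condition~\eqref{eq:star} says that if $\tau(i,m)=t>0$, then no row below row $i$ has length $m$ in $\gamma^t$.
Therefore semistandard fillings correspond bijectively to chains satisfying~\eqref{eq:H}.

By~\eqref{eq:H}, such a filling is reverse lattice exactly when every cell of gene $(r,c)$ is read before every cell of gene $(r+1,c)$.
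This implies~\eqref{eq:V}.
Conversely, assume~\eqref{eq:V}.
We show by induction on $c$ that if these two genes share a column, then gene $(r,c)$ is the higher one.

Suppose instead that gene $(r+1,c)$ is at $(i,m)$ and gene $(r,c)$ is at $(j,m)$, with $i<j$.
By~\eqref{eq:star}, the cell $(j,m+1)$ carries either a gene $(r,c')$ with $c'<c$ or a gene $(r+1,c')$ with $c'\geq c$.
The second option is excluded by~\eqref{eq:H} and~\eqref{eq:V}.
In the first, \eqref{eq:H} forces $c'=c-1$; in particular $c>1$.
Then~\eqref{eq:H} and~\eqref{eq:V} place gene $(r+1,c-1)$ at a cell $(i',m+1)$, and $i'>j$ by induction.
Now $\tau(i',m+1)=\tau(i,m)+1$, and so $\tau(i',m)<\tau(i,m)$.
This violates~\eqref{eq:star} for the rows $i<i'$.
\end{proof}

\begin{lemma}
\label{lem:companion}
Let $(B_1,\dotsc,B_N)$ be $\lambda$-ballot.
If the $t$-th box of $\mu$ is $(r,c)$, let $\theta(r,c)=\lambda^t/\lambda^{t-1}$, and let $J(r,c)$ be the set of its columns.
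Then~\eqref{eq:H} and~\eqref{eq:V} hold if and only if placing each $B_t$ in the $t$-th box gives an element of $\svt(\mu)$.
\end{lemma}

\begin{proof}
The set $B_t$ is the set of rows of $\theta(r,c)$.
A cell is never weakly northwest of a cell added earlier, and two cells in the same row or column are added at different steps.

Let $x\in\theta(r,c+1)$ and $x'\in\theta(r,c)$, so that $x'$ is added one step after $x$.
If $\row x'\leq\row x$, then $\col x'>\col x$.
Conversely, if $\col x'>\col x$ and $\row x'>\row x$, then the cell $(\row x,\col x')$ would be added strictly between these two steps, which is impossible.
So~\eqref{eq:H} is equivalent to the row condition for tableaux, and we now assume it.

Let $x\in\theta(r,c)$ and $x'\in\theta(r+1,c)$.
If $\col x\geq\col x'$, then $\row x<\row x'$.
Thus~\eqref{eq:V} implies the column condition for tableaux.
Conversely, assume the column condition, and prove~\eqref{eq:V} by induction on $c$.
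Suppose that $\col x<\col x'$.
Let $e$ be the cell to the right of $x$, and let $e'$ be the cell below $e$.
Both are added after $x$, and neither is added later than $x'$.
They share a column, so by~\eqref{eq:H} they come from different rows of $\mu$.
Hence $e$ comes from row $r$, and~\eqref{eq:H} gives $c>1$ and $e\in\theta(r,c-1)$.
By induction, all elements of $J(r+1,c-1)$ are at most $\col e\leq\col x'$.
This contradicts~\eqref{eq:H}.
\end{proof}

\begin{theorem}
\label{thm:Monical}
Conjecture~\ref{conj:Monical} holds: for every composition $\gamma$ and every partition $\mu$,
\[
\oL_\gamma\G_\mu=\sum_\delta\beta^{|\delta|-|\gamma|-|\mu|}\,a^\delta_{\gamma,\mu}\,\oL_\delta.
\]
\end{theorem}

\begin{proof}
Write $\gamma=w\lambda$ with $w$ being $\lambda$-minimal.
Then $\oL_\gamma\G_\mu=\op_w(\zz^\lambda\G_\mu)$, and we expand this using Proposition~\ref{prop:second}.
We have $\varpi_{[\nu]}=\sum_{u\in W_\nu}\op_u$, and $\op_i\varpi_{[\nu]}=0$ for $s_i\in W_\nu$.
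Hence $\op_u\varpi_{[\nu]}=\sum_{u'\in uW_\nu}\op_{u'}$ if $u$ is $\nu$-minimal, and this product is $0$ otherwise.
It follows that
\[
\oL_\gamma\G_\mu=\sum\beta^{\ex(T)}\,\oL_{u^N\lambda^N}.
\]
The sum is over the $\lambda$-ballot tableaux $T\in\svt(\mu)$ and the sequences $w=u^0,u^1,\dotsc,u^N$ in which each $u^t$ is $\lambda^t$-minimal and $u^t\in u^{t-1}W_{\lambda^{t-1}}$.

Put $\gamma^t=u^t\lambda^t$, so that $\gamma^{t-1}=u^t\lambda^{t-1}$.
Each $j\in B_t$ is the last element of its block of $\lambda^t$.
As $u^t$ increases on blocks, $u^t(j)$ is the last position at which $\gamma^t$ has the value $\lambda^t_j$.
Thus $\gamma^0,\dotsc,\gamma^N$ is a chain, and its selected sets are the sets of columns of the shapes $\lambda^t/\lambda^{t-1}$.
Conversely, sorting the compositions of any chain that starts at $\gamma$ recovers a $\lambda$-ballot sequence $(B_t)$, and $u^t$ is the $\lambda^t$-minimal permutation taking $\lambda^t$ to $\gamma^t$.

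By Lemma~\ref{lem:companion}, the terms of the sum therefore correspond to the chains from $\gamma$ that satisfy~\eqref{eq:H} and~\eqref{eq:V}.
A chain ending at $\delta$ has $\ex(T)=|\delta|-|\gamma|-|\mu|$, and Lemma~\ref{lem:chains} completes the proof.
\end{proof}

\begin{example}
Let $\gamma=102$, $\mu=21$, and $\delta=314$.
There are two tableaux in $\svt(\mu)$ of weight $(2,2,1)$.
In reading order, they are $(\{1,2\},\{1\},\{2,3\})$ and $(\{1,2,3\},\{1\},\{2\})$, and both are $(2,1,0)$-ballot.
Working backward from $\delta$ gives the chains
\[
102,\ 203,\ 204,\ 314
\qquad\text{and}\qquad
102,\ 213,\ 214,\ 314.
\]
Both start at $\gamma$, so $a^\delta_{\gamma,\mu}=2$, in agreement with~\cite[Ex.~5.5]{Mon16}.
\end{example}

\end{document}
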